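\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Unitary $N$-dilations by maximizing moments]{Finite dimensional unitary $N$-dilations by maximizing moments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorem of McCarthy and Shalit, dimension bound included, that commuting contractive matrices have a unitary dilation if and only if they have finite dimensional unitary $N$-dilations for all $N$. The point is that a minimal $N$-dilation which maximizes a weighted sum of squares of its moments is automatically finite dimensional.
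\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $T=(T_1,\ldots,T_k)$ be commuting contractions on a Hilbert space $H$. We write $\mb{N}=\{0,1,2,\ldots\}$ and use the multi-index notation $T^m=T_1^{m_1}\cdots T_k^{m_k}$ and $|m|=|m_1|+\cdots+|m_k|$. A \emph{unitary dilation} of $T$ consists of commuting unitaries $U=(U_1,\ldots,U_k)$ on a Hilbert space $K\supseteq H$ satisfying
\begin{equation}\label{eq:dil}
T^m=P_HU^m\big|_H
\end{equation}
for every $m\in\mb{N}^k$, where $P_H$ projects $K$ orthogonally onto $H$. Single contractions \cite{SzN} and commuting pairs \cite{Ando} always have such a dilation, while some commuting triples do not \cite{Parrott}.

Even for matrices, the space $K$ cannot be finite dimensional unless all the $T_j$ are unitary. To stay among matrices, one asks for only finitely many of the equations \eqref{eq:dil}.

\begin{definition}
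Commuting unitaries $U_1,\ldots,U_k$ on $K\supseteq H$ form a \emph{unitary $N$-dilation} of $T$ if \eqref{eq:dil} holds for all $m\in\mb{N}^k$ with $|m|\le N$.
\end{definition}

Egerv\'ary \cite{Egervary} constructed finite dimensional unitary $N$-dilations of one contractive matrix, Levy and Shalit \cite{LS} treated doubly commuting tuples, and McCarthy and Shalit \cite{MS} settled the general case. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Dilations and $N$-dilations}
The following is \cite[Theorem 1.2]{MS}, with a smaller bound on the dimension. We prove it in Section \ref{sec:main}.

\begin{theorem}\label{thm:main}
For commuting contractions $T=(T_1,\ldots,T_k)$ on a Hilbert space $H$ of finite dimension $n\geq 1$, these conditions are equivalent:
\begin{enumerate}
\item $T$ has a unitary dilation.
\item $T$ has a finite dimensional unitary $N$-dilation for each $N\in\mb{N}$.
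\end{enumerate}
If they hold, then $T$ has a unitary $N$-dilation on a space of any prescribed dimension
\[
D\ \ge\ n^2\left(2\binom{N+k}{k}-1\right).
\]
In particular, one may take $D=n^2(n+1)\binom{N+k}{k}+n$, as in \cite{MS}.
\end{theorem}

Since every commuting pair of contractions has a unitary dilation \cite{Ando}, the case $k=2$ reads as follows.

\begin{corollary}
Two commuting contractive $n\times n$ matrices have a unitary $N$-dilation on a space of dimension $n^2(N^2+3N+1)$.
\end{corollary}

\subsection{Regular dilations and regular $N$-dilations}
For $m\in\mb{Z}^k$, let $m^+$ and $m^-$ be the coordinatewise positive and negative parts of $m$, and put $T(m)=(T^{m^-})^*T^{m^+}$.

\begin{definition}
Commuting unitaries $U_1,\ldots,U_k$ on $K\supseteq H$ form a \emph{regular unitary dilation} of $T$ if $T(m)=P_HU^m|_H$ for all $m\in\mb{Z}^k$. They form a \emph{regular unitary $N$-dilation} if this holds whenever $|m|\le N$.
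\end{definition}

Let $\cQ_N(k)$ be the space with basis $\{z^{m^+}\overline{z}^{\,m^-}: m\in\mb{Z}^k,\ |m|\le N\}$. Our argument also gives the second theorem of McCarthy and Shalit \cite[Theorem 1.7]{MS}; see Section \ref{sec:reg}.

\begin{theorem}\label{thm:reg}
For $T$ and $n$ as in Theorem \ref{thm:main}, these conditions are equivalent:
\begin{enumerate}
\item $T$ has a regular unitary dilation.
\item $T$ has a finite dimensional regular unitary $N$-dilation for each $N\in\mb{N}$.
\end{enumerate}
If they hold, then $T$ has a regular unitary $N$-dilation on a space of any prescribed dimension $D\ge n^2\dim\cQ_N(k)$. In particular, one may take $D=n^2(n+1)\dim\cQ_N(k)+n$, as in \cite{MS}.
\end{theorem}

\subsection{Earlier proofs, and sources of the method}
The proof of $(1)\Rightarrow(2)$ in \cite{MS} has four stages: a Poisson integral formula for $rT$, a reduction to a finite sum by Carath\'eodory's theorem, the limit $r\to1$, and Naimark's dilation theorem. Cohen \cite{Cohen} replaced the Poisson kernel by a cubature theorem for operator valued measures; see also \cite[Theorem 7.1]{DDSS}. Hartz and Lupini \cite{HL} obtained the implication from a finite dimensional Arveson--Stinespring theorem, which rests on matrix convex versions of the theorems of Minkowski and Carath\'eodory. One can also combine the spectral theorem, Naimark's theorem and the matricial Richter--Tchakaloff theorem of M\"adler and Schm\"udgen \cite[Theorem 5.1]{MaS}. That route gives the same dimension bounds as ours, so it is only the proof that we offer as new. For $(2)\Rightarrow(1)$, both \cite{MS} and \cite{Cohen} invoke Arveson's dilation theorem.

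The proof below needs no measures, no convexity theorem, no completely positive maps and no spectral theory in infinite dimensions. Its ingredients are a diagonal subsequence, the completion of an inner product space, the parallelogram law, and the simultaneous diagonalization of commuting unitary matrices. One compactness lemma serves for both implications.

The underlying ideas are classical. Lemma \ref{lem:limit} uses the standard construction of a unitary representation from a positive definite function \cite[Section I.7]{SzNF}. The perturbation in Proposition \ref{prop:finite} is adapted from Arveson's criterion for a completely positive map to be extreme \cite[Theorem 1.4.6]{Arv}, in which only the value at the identity is prescribed. Related facts are that extreme measures with finitely many prescribed moments are finitely atomic (see \cite{Douglas,Pinelis}), and that extreme normalized positive matrix valued measures are finitely supported \cite[Section 1.4]{Arv}, \cite{CDS}. We apply this idea to the $N$-dilations themselves, locating an extreme one by the familiar device of maximizing a strictly convex function.

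\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $H$ with $\dim H=n$. By a \emph{unitary tuple} we mean a $k$-tuple $U$ of commuting unitaries on a Hilbert space $K\supseteq H$, of any dimension. Its \emph{moments} are the contractions
\[
\phi_U(m)=P_HU^m\big|_H\in B(H),\qquad m\in\mb{Z}^k .
\]
We call $U$ \emph{minimal} if the subspaces $U^mH$, $m\in\mb{Z}^k$, have dense span in $K$.

\subsection{From $N$-dilations to a dilation}

\begin{lemma}\label{lem:limit}
Every sequence of unitary tuples has a subsequence $U^{(i)}$ for which there is a minimal unitary tuple $U$ with $\phi_{U^{(i)}}(m)\to\phi_U(m)$ for all $m\in\mb{Z}^k$.
\end{lemma}

\begin{proof}
The unit ball of $B(H)$ is compact and $\mb{Z}^k$ is countable, so along a diagonal subsequence the limit $\phi(m)=\lim_i\phi_{U^{(i)}}(m)$ exists for every $m$. For finitely supported functions $f,g:\mb{Z}^k\to H$, put
\begin{align*}
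[f,g]&=\sum_{a,b}\langle\phi(a-b)f(a),g(b)\rangle\\
&=\lim_i\Big\langle\sum_a (U^{(i)})^af(a),\ \sum_b (U^{(i)})^bg(b)\Big\rangle .
\end{align*}
The first expression is translation invariant, and the second is a semi-inner product. Divide by the null vectors and complete to get a Hilbert space $K$. Translations by the $k$ standard generators of $\mb{Z}^k$ induce commuting unitaries $U_1,\ldots,U_k$ on $K$.

Identify $h\in H$ with the function equal to $h$ at $0$ and to zero elsewhere; this is isometric because $\phi(0)=I$. Then $U^mh$ is the function equal to $h$ at $m$ and to zero elsewhere. Hence $U$ is minimal, and $[U^mh,h']=\langle\phi(m)h,h'\rangle$ for $h,h'\in H$, that is, $\phi_U=\phi$.
\end{proof}

To prove $(2)\Rightarrow(1)$, apply the lemma to a sequence whose $N$th term is a unitary $N$-dilation of $T$. For each $m\in\mb{N}^k$, the $m$th moments of the terms are eventually equal to $T^m$. So $\phi_U(m)=T^m$, and $U$ is a unitary dilation of $T$.

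\subsection{From a dilation to finite dimensional $N$-dilations}

We show that finitely many moments can always be matched in finite dimensions.

\begin{proposition}\label{prop:finite}
Let $W$ be a unitary tuple, and let $\Lambda\subset\mb{Z}^k$ be a finite set with $0\in\Lambda$ and $\Lambda=-\Lambda$. Then there is a unitary tuple $U$, on a space of dimension at most $n^2|\Lambda|$, such that $\phi_U=\phi_W$ on $\Lambda$.
\end{proposition}

\begin{proof}
For bounded functions $\phi:\mb{Z}^k\to B(H)$, define
\[
E(\phi)=\sum_{m\in\mb{Z}^k}2^{-|m|}\tr\big(\phi(m)^*\phi(m)\big).
\]
Among all unitary tuples whose moments agree with $\phi_W$ on $\Lambda$, choose a minimal one, $U$, for which $E(\phi_U)$ is as large as possible. To see that it exists, apply Lemma \ref{lem:limit} to a maximizing sequence. The values on $\Lambda$ pass to the limit, and so does $E$, because its terms are dominated by the summable family $n2^{-|m|}$.

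Let $K$ be the space on which $U$ acts, and let $\cC$ be the $*$-algebra of all bounded operators on $K$ that commute with $U_1,\ldots,U_k$. For $X\in\cC$, put
\[
\psi_X(m)=P_HXU^m\big|_H,\qquad m\in\mb{Z}^k .
\]
We claim that
\begin{equation}\label{eq:claim}
\psi_X=0\ \text{ on }\Lambda\quad\Longrightarrow\quad X=0 .
\end{equation}
Since $\psi_{X^*}(m)=\psi_X(-m)^*$ and $\Lambda=-\Lambda$, the hypothesis passes to the real and imaginary parts of $X$. After scaling, we may therefore assume that $X=X^*$ and $\|X\|<1$. Then
\[
\langle x,y\rangle_\pm=\langle (I\pm X)x,y\rangle
\]
are two inner products on $K$, equivalent to the original one. The $U_j$ are unitary for both, because they commute with $X$. For $h,h'\in H$ we have
\[
\langle U^mh,h'\rangle_\pm=\big\langle\big(\phi_U(m)\pm\psi_X(m)\big)h,h'\big\rangle .
\]
As $\psi_X(0)=0$, the case $m=0$ shows that the inner product on $H$ is unchanged. Thus we have two unitary tuples with moments $\phi_U\pm\psi_X$, and these agree with $\phi_W$ on $\Lambda$. By the parallelogram law and the choice of $U$,
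\[
2E(\phi_U)+2E(\psi_X)=E(\phi_U+\psi_X)+E(\phi_U-\psi_X)\le 2E(\phi_U).
\]
So $\psi_X$ vanishes on all of $\mb{Z}^k$. Consequently
\[
\langle XU^ah,U^bh'\rangle=\langle\psi_X(a-b)h,h'\rangle=0
\]
for all $a,b\in\mb{Z}^k$ and $h,h'\in H$, and minimality gives $X=0$. This proves \eqref{eq:claim}.

By \eqref{eq:claim}, the linear map $X\mapsto\psi_X|_\Lambda$ embeds $\cC$ in $B(H)^\Lambda$, so $\dim\cC\le n^2|\Lambda|$. Since $\cC$ contains every $U^m$, the span of the subspaces $U^mH$ is finite dimensional, and by minimality it equals $K$. The $U_j$ are therefore diagonal in a common basis of $K$. Every diagonal matrix then belongs to $\cC$, whence $\dim K\le\dim\cC\le n^2|\Lambda|$.
\end{proof}

To prove $(1)\Rightarrow(2)$, apply the proposition to a unitary dilation $W$ of $T$ and the set
\[
\Lambda=\{\pm m: m\in\mb{N}^k,\ |m|\le N\},\qquad |\Lambda|=2\binom{N+k}{k}-1 .
\]
The result is a unitary $N$-dilation of $T$ of dimension at most $n^2|\Lambda|$. Any larger dimension is reached by replacing each $U_j$ with $U_j\oplus I$, which leaves the moments unchanged. The dimension stated in \cite{MS} is one of these, since $n+1\ge2$. Theorem \ref{thm:main} is proved. \qed

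\subsection{A remark on cubature}
Let $U$ be the $N$-dilation just obtained, on a space of dimension $M\le n^2|\Lambda|$. Take an orthonormal basis of joint eigenvectors, with joint eigenvalues $w_1,\ldots,w_M\in\mb{T}^k$, and let $A_i\geq 0$ be the compression to $H$ of the projection onto the $i$th basis vector. Then $\sum_iA_i=I$, each $A_i$ has rank at most one, and
\[
q(T)=\sum_{i=1}^Mq(w_i)A_i
\]
for all polynomials $q$ of degree at most $N$. A formula of this kind, with weights of arbitrary rank and a different count of nodes, is the main step of the original proof \cite[Proposition 2.1]{MS}. Here it is a by-product. Like that proof, ours gives no explicit expression for the $U_j$ or the nodes.

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

For $(2)\Rightarrow(1)$, apply Lemma \ref{lem:limit} to a sequence whose $N$th term is a regular unitary $N$-dilation of $T$. The limit tuple has $\phi_U(m)=T(m)$ for all $m\in\mb{Z}^k$.

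For $(1)\Rightarrow(2)$, apply Proposition \ref{prop:finite} to a regular unitary dilation of $T$ and the set $\Lambda=\{m\in\mb{Z}^k:|m|\le N\}$, which has $\dim\cQ_N(k)$ elements. This gives a regular unitary $N$-dilation of dimension at most $n^2\dim\cQ_N(k)$, and adding an identity summand gives any larger dimension. \qed

\end{document}
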